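\documentclass[11pt,oneside]{article}

\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Uniform Integrability from Finite Stopping Times.\\ A Short Proof of a Theorem by Johannes Ruf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a right-continuous process $X$ whose values at finite stopping times are integrable and have a common mean. In 2015, in response to a question by Cherny, Ruf proved that $X$ is a uniformly integrable martingale whenever the limit inferior of $|X|$ is integrable. We give a short proof, which stops $|X|$ below a deterministic staircase and applies Jensen's inequality. It needs no martingale convergence theorem, no optional sampling theorem, and no regularization of the filtration or the paths. We also shorten the proof of Ruf's second theorem, by which the condition on the limit inferior is redundant if stopping times can be randomized.
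\end{abstract}

\section{Introduction}

Throughout, $X$ is a progressively measurable process with almost surely right-continuous paths on a filtered probability space $(\Omega,\F,\mathbb F,\P)$. The filtration $\mathbb F=(\F_t)_{t\in[0,\infty)}$ need not be right-continuous or complete. Relations between random variables hold almost surely, and a stopping time $\tau$ is called finite if $\P(\tau<\infty)=1$. We set
\[
L=\liminf_{t\uparrow\infty,\ t\in\mathbb Q}|X_t|.
\]
By right-continuity, this random variable equals $\liminf_{t\uparrow\infty}|X_t|$.

We are concerned with four properties, numbered as in \citet{Ruf}:
\begin{enumerate}[label={\rm(\Roman*)},ref={\rm(\Roman*)}]
\item\label{I} The process $X$ is a martingale, and the family $(X_t)_{t\in[0,\infty)}$ is uniformly integrable.
\item\label{II} The process $X$ has a limit $X_\infty$, and $X_\tau$ is integrable with mean $\E[X_0]$ for every stopping time $\tau$, finite or not.
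\item\label{III} The random variable $L$ is integrable, and $X_\tau$ is integrable with mean $\E[X_0]$ for every finite stopping time $\tau$.
\item\label{IV} For every finite stopping time $\tau$, the random variable $X_\tau$ is integrable with mean $\E[X_0]$.
\end{enumerate}

The implication \ref{I} $\Rightarrow$ \ref{II} is Doob's classical convergence and optional sampling theorem for uniformly integrable martingales. Taking $\tau=\infty$ shows \ref{II} $\Rightarrow$ \ref{III}, and \ref{III} $\Rightarrow$ \ref{IV} is trivial. It is also standard that \ref{IV} implies
\begin{equation}\label{eq:cond}
X_t=\E[X_\tau\mid\F_t]\qquad\text{for all $t\in[0,\infty)$ and all finite stopping times $\tau\geq t$.}
\end{equation}
Indeed, for $A\in\F_t$, comparing the means of $X$ at the finite stopping times $\tau\1_A+t\1_{\Omega\setminus A}$ and $t$ gives $\E[X_\tau\1_A]=\E[X_t\1_A]$. So \ref{IV} makes $X$ a martingale, and only uniform integrability is at issue.

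\citet{Cherny} obtained \ref{IV} $\Rightarrow$ \ref{I} for nonnegative $X$ and asked about the general case. \citet{Ruf} gave a counterexample and proved that \ref{III} suffices; this is Theorem~\ref{T:1} below. His proof, the only earlier one known to us, first transfers the hypothesis to the right-continuous enlargement of $\mathbb F$ and to a regular version of $X$. It then selects a measurable cluster point $Y$ of $X$ with $|Y|=L$ and subtracts a right-continuous version of $\E[Y\mid\F_t]$ from $X_t$. L\'evy's convergence theorem, optional sampling, and an argument by contradiction with two hitting times finally show that the difference vanishes. The integrability of $L$ reappears in \citet{HR}, as part of a different criterion for local martingales.

Our proof omits all of these steps, because it does not identify the limit of $X$. It bounds the tails of $X_t$ directly. We give $|X|$ ample time to fall below $1$, then ample time to fall below $2$, and so on, and we stop at the first success. The tails of the stopped value then exceed those of $L$ by at most a summable error. The general idea of approaching a limit inferior, a limit superior, or another cluster point along stopping times is old; see \citet{Sudderth} and \citet{AEI}. We use none of their results.

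Section~\ref{S:ex} recalls the counterexample, and Section~\ref{S:random} gives a short proof of Ruf's theorem on randomized stopping times.

\begin{theorem}[\citealp{Ruf}]\label{T:1}
Each of \ref{I}, \ref{II}, and \ref{III} implies the other two.
\end{theorem}

\begin{proof}
It remains to deduce uniform integrability from \ref{III}. The numbers
\[
p_k=\P(L\geq k)+2^{-k},\qquad k\in\N=\{1,2,\dots\},
\]
are summable, since $\E[L]<\infty$. Fix $t\in[0,\infty)$.

For any $u\geq0$, the countably many events $\{|X_s|\geq k\}$ with rational $s>u$ have their intersection inside $\{L\geq k\}$. Hence finitely many of them already have an intersection of probability at most $p_k$. We may therefore choose nonempty finite sets $S_1,S_2,\ldots\subset(t,\infty)$, each entirely to the right of the previous one, such that
\[
B_k=\{|X_s|\geq k\text{ for all }s\in S_k\}\qquad\text{satisfies}\qquad\P(B_k)\leq p_k.
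\]
The points of these sets form a deterministic increasing sequence, so
\[
\tau=\min\bigcup_{k\in\N}\{s\in S_k:|X_s|<k\},\qquad\text{with }\min\emptyset=\infty,
\]
is a stopping time, and $\tau>t$. Outside $B_k$ we have $\tau\in S_1\cup\dots\cup S_k$, and thus $|X_\tau|<k$. Consequently, $\tau$ is finite, as $p_k\to0$, and $\P(|X_\tau|\geq k)\leq p_k$ for all $k\in\N$.

Now \eqref{eq:cond} and Jensen's inequality give, for every $n\in\N$,
\[
\tfrac12\,\E\bigl[|X_t|\1_{\{|X_t|\geq2n\}}\bigr]
\leq\E\bigl[(|X_t|-n)^+\bigr]
\leq\E\bigl[(|X_\tau|-n)^+\bigr]
\leq\sum_{k\geq n}\P(|X_\tau|\geq k)
\leq\sum_{k\geq n}p_k.
\]
The last sum does not depend on $t$ and tends to zero as $n\uparrow\infty$.
\end{proof}

Cherny's theorem is a special case: if $X\geq0$ satisfies \ref{IV}, then $\E[L]\leq\E[X_0]$ by Fatou's lemma.

\section{A counterexample, after Ruf}\label{S:ex}

In \ref{III}, the integrability of $L$ cannot be weakened to finiteness. For completeness, we verify this with a variant of Example~1 in \citet{Ruf}. The construction, a single symmetric jump that may never occur, is his.

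\begin{ex}\label{Ex:1}
Equip $\Omega=\mathbb Z$ with its power set and with point masses $\P(\{\omega\})$ proportional to $1/(1+\omega^2)$. Put
\[
X_t(\omega)=\omega\1_{\{|\omega|\leq t\}},
\]
and let $\mathbb F$ be generated by $X$. Then $L(\omega)=|\omega|$ is finite but not integrable, so \ref{I}, \ref{II}, and \ref{III} fail.

To check \ref{IV}, take a finite stopping time $\tau$ and write $u=\tau(0)<\infty$. For each $s\in[0,\infty)$, the set $C_s=\{0\}\cup\{\omega:|\omega|>s\}$ is an atom of $\F_s$. Thus, if $\tau$ equals $s$ somewhere on $C_s$, then it equals $s$ on all of $C_s$. Applied with $s=u$ and with $s=\tau(\omega)$, this shows that either of the inequalities $u<|\omega|$ and $\tau(\omega)<|\omega|$ forces $\tau(\omega)=u$. The two inequalities are therefore equivalent, which means that $X_\tau=X_u$. This random variable is bounded and symmetric, so its mean is $0=\E[X_0]$.\qed
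\end{ex}

The example depends on the atoms of its filtration. The assumption of the next section removes them from some finite stopping time on.

\section{A randomization assumption}\label{S:random}

\citet{Ruf} introduced the following condition on the filtered probability space:
\begin{equation}\tag{$\mathfrak R$}\label{eq:R}
\begin{gathered}
\text{For some finite stopping time $\eta$, the $\sigma$-algebra $\F_\eta$ carries}\\
\text{a random variable $U$ with the uniform law on $(0,1)$.}
\end{gathered}
\end{equation}
No independence between $U$ and $X$ is required.

\begin{theorem}[\citealp{Ruf}]\label{T:2}
Under \eqref{eq:R}, property \ref{IV} implies \ref{I}.
\end{theorem}

\begin{proof}
Lemma~\ref{L:1} below turns \ref{IV} into \ref{III}, and Theorem~\ref{T:1} applies.
\end{proof}

Ruf reaches the conclusion of this lemma in two stages: he shows that $\E[L\mid\F_\eta]$ is finite and then removes the conditioning by a martingale argument. We keep the idea of his first stage, which is to wait after $\eta$ for an $\F_\eta$--measurable time supplied by Fatou's lemma. A compactness argument lets us do so without conditioning, and the second stage disappears.

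\begin{lemma}\label{L:1}
If \eqref{eq:R} holds and $\E[L]=\infty$, then $\E[|X_\tau|]=\infty$ for some finite stopping time $\tau$.
\end{lemma}

\begin{proof}
The Borel measure $B\mapsto\E[L\1_{\{U\in B\}}]$ on $[0,1]$ has infinite mass and vanishes on singletons (with $\infty\cdot0=0$). By compactness, there is a point $x\in[0,1]$ all of whose neighborhoods have infinite mass. Hence $\E[L\1_{\{0<|U-x|<r\}}]=\infty$ for every $r>0$. By monotone convergence, we can successively choose $r_1>r_2>\dots>0$ such that the disjoint events
\[
A_n=\{r_{n+1}\leq|U-x|<r_n\}\in\F_\eta
\]
satisfy $\E[L\1_{A_n}]>1$. Since $L\leq\liminf_{m\uparrow\infty}|X_{\eta+m}|$, where $m$ runs through $\N$, Fatou's lemma provides $m_n\in\N$ with $\E[|X_{\eta+m_n}|\1_{A_n}]>1$.

Set $\tau=\eta+\sum_{n\in\N}m_n\1_{A_n}$. The sum is nonnegative, finite, and $\F_\eta$--measurable, so $\tau$ is a finite stopping time. It satisfies
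\[
\E[|X_\tau|]\geq\sum_{n\in\N}\E\bigl[|X_{\eta+m_n}|\1_{A_n}\bigr]=\infty.\qedhere
\]
\end{proof}

\end{document}
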